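\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\Cppo}{\mathbf{Cppo}}
\newcommand{\KT}{\mathcal{K}\ell(T)}
\newcommand{\oF}{\overline{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Generic Trace Semantics without Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coalgebra, trace semantics, monad, Kleisli category, distributive law, complete semiring}

\begin{abstract}
Finite trace semantics arises by coinduction when the initial algebra of a set
functor is a final coalgebra in a Kleisli category. The theorem of Hasuo, Jacobs
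and Sokolova on this coincidence, and its later variants, require
order-enrichment and a monotone lifting. We prove a theorem that uses no order
and strictly contains these results over $\Sets$. For weights in any complete
semiring, the coincidence turns out to hold for every functor with an initial
algebra and every distributive law. We also give a necessary and sufficient
condition on a commutative monad for the coincidence to hold for all shapely
functors. Finally, we show that the original theorem becomes false if preservation
of $\omega$-colimits is weakened to existence of an initial algebra, even for the
functor $1+(-)^{\N}$.
\end{abstract}

\maketitle

\section{Introduction}

Hasuo, Jacobs and Sokolova~\cite{HJS} explained the trace semantics of
non-deterministic and probabilistic systems by a single principle. A system is a
coalgebra in the Kleisli category of a monad, and its trace map is the unique
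morphism to the final coalgebra. Their main theorem identifies this final
coalgebra, provided that the Kleisli category carries a suitable order. In this
paper we determine what the order is used for, and we replace it by weaker
conditions, some of which are also necessary.

\subsection{A trace semantics with no order behind it}\label{sec:motivation}

Consider a non-deterministic automaton whose states may have infinitely many
successors. To a state $x$ and a word $w$ assign
\[
 \mathsf{tr}(x)(w)=
 \begin{cases}
  0 & \text{if $w$ has no accepting run from $x$,}\\
  1 & \text{if it has at least one, but only finitely many,}\\
  \infty & \text{if it has infinitely many.}
 \end{cases}
\]
This is a sum over runs in a complete semiring on $\{0,1,\infty\}$, and it obeys
the usual recursive equations for traces. But an infinite sum of $1$'s equals
$\infty$, while all its nonempty finite partial sums equal $1$. So the sum is not
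the join of its partial sums in any order, and the order-enriched theorems do not
apply (Example~\ref{ex:ambiguity}). We shall see that $\mathsf{tr}$ is
nevertheless given by coinduction.

\subsection{The coincidence and its known forms}\label{sec:known}

Let $T$ be a monad on $\Sets$, and let $F$ be a set functor with an initial algebra
$\alpha\colon FA\to A$ and a lifting $\oF$ to the Kleisli category $\KT$. We say
that \emph{the coincidence holds for $\oF$} if $\alpha^{-1}\colon A\to\oF A$,
viewed in $\KT$, is a final $\oF$-coalgebra.

The known general theorems share the following assumption.
\begin{enumerate}[(O)]
\item $\KT$ is $\Cppo$-enriched: homsets are posets with a least element $\bot$ and
joins of $\omega$-chains, and composition preserves these joins in each argument.
Composition is left-strict ($\bot\circ f=\bot$), and $\oF$ is monotone on homsets.
\end{enumerate}
They derive the coincidence from (O) together with one of the following.
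\begin{enumerate}[(O1)]
\item $F$ preserves $\omega$-colimits. This is the main theorem of
\cite[Theorem~3.3]{HJS}.
\item $\oF$ preserves joins of $\omega$-chains. This is due to Freyd~\cite{Freyd};
see \cite[Proposition~3.9]{HJS}.
\item Homsets have directed joins, and composition preserves them. This is due to
Frank, Milius and Urbat~\cite{FMU}, building on Ad\'amek, Milius and
Moss~\cite[Proposition~5.6]{AMM}.
\end{enumerate}
Two questions suggest themselves. Is (O) needed? And does (O) suffice on its own,
which would unify the three theorems?

\subsection{Our contributions}

The answer to both questions is no.
\begin{itemize}
\item \emph{The coincidence without order} (Theorem~\ref{thm:main}). It is enough
that $\oF$ respects restriction to the stages of the initial sequence, and that
compatible restrictions can be glued. Each of the three known sets of hypotheses
implies this.

\item \emph{No hypothesis for weighted systems} (Corollary~\ref{cor:semiring}).
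\begin{center}
\fbox{\parbox{.8\textwidth}{\centering For weights in a complete semiring, the
coincidence holds for every functor with an initial algebra and every distributive
law.}}
\end{center}
Order, monotonicity and preservation of colimits all disappear here.

\item \emph{Exact conditions on the monad} (Theorem~\ref{thm:words}). For a
commutative monad, the coincidence holds for all shapely functors if and only if it
holds for the functors $B+(-)$. For a finitely additive monad, it holds for all
liftings of all $\omega$-colimit preserving functors if and only if the monad is
countably additive.

\item \emph{A counterexample} (Theorem~\ref{thm:counter}). Assumption (O) suffices
when the initial sequence converges at a countable ordinal. It does not suffice at
$\omega_1$, even for a commutative monad and a polynomial functor.
\end{itemize}

\subsection{Organization of the paper}

Section~\ref{sec:restrictions} introduces restriction maps.
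Section~\ref{sec:main} proves the main theorem and compares it with earlier work.
Section~\ref{sec:weighted} treats weighted branching, Section~\ref{sec:words} gives
the exact conditions, and Section~\ref{sec:counter} constructs the counterexample.
We work in ZFC.

\section{Restrictions in a Kleisli category}\label{sec:restrictions}

\subsection{Pointed monads}

An arrow $X\to Y$ in $\KT$ is a function $X\to TY$. Unless stated otherwise,
arrows and composites are those of $\KT$, and composition is written by
juxtaposition. We omit the canonical functor $J\colon\Sets\to\KT$ and call the
arrows in its image \emph{pure}. An element of $TX$ is an arrow $1\to X$, and an
element of $X$ is a pure one. Coproducts in $\KT$ are disjoint unions, so an arrow
is specified by its values on elements.

The monad $T$ is \emph{pointed} if $T\emptyset$ is a singleton. Then $\emptyset$ is
a zero object of $\KT$, and we write $0$ for the arrows that factor through it.
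Pointedness is just the coincidence for the identity functor, so it is needed in
any general theorem.

If every $TX$ is a singleton, all our positive claims are trivial, and we exclude
this case. For a pointed $T$ the elements of $X$ are then distinct and nonzero in
$TX$. Indeed, composing an equation $x=x'$ or $x=0$ with a suitable arrow would
identify any two elements of any $TY$.

Let $T$ be pointed and $U\subseteq X$. The inclusion $i_U\colon U\to X$ has a
retraction $r_U$ that sends the elements outside $U$ to $0$. We call $r_U$, and
also the idempotent $e_U=i_Ur_U$, \emph{restriction to $U$}. We have
\[
 e_Ue_V=e_{U\cap V},\qquad e_\emptyset=0,\qquad e_X=\id .
\]
An arrow $f\colon X\to Y$ \emph{maps $U$ into} $V\subseteq Y$ if $fi_U$ factors
through $i_V$.

\subsection{Liftings and the initial sequence}

A \emph{lifting} of $F$ is a functor $\oF$ on $\KT$ with $\oF J=JF$. Liftings
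correspond bijectively to distributive laws $FT\Rightarrow TF$~\cite{HJS}. If $T$
is pointed and $F$ has a lifting, then $F$ preserves injections, because these are
split monos in $\KT$.

Write $F[U]\subseteq FX$ for the image of $Fi_U$. Functoriality of $\oF$ gives:
\begin{equation}\label{eq:basic}
 \text{$\oF e_U$ fixes every element of $F[U]$, and maps $FX$ into $F[U]$.}
\end{equation}
So $\oF e_U=e_{F[U]}$ holds exactly when $\oF e_U$ sends every element outside
$F[U]$ to $0$.

Given an initial algebra $\alpha\colon FA\to A$, define subsets of $A$ by
\[
 A_0=\emptyset,\qquad A_{i+1}=\alpha(F[A_i]),\qquad
 A_i=\bigcup_{j<i}A_j\quad\text{for limit ordinals $i$.}
\]
This is the \emph{initial sequence}. It is increasing, so there is a least ordinal
$\rho$ with $A_{\rho+1}=A_\rho$. The set $A_\rho$ is a subalgebra, hence equals $A$.
If $F$ preserves $\omega$-colimits, then $\rho\le\omega$.

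Given a coalgebra $c\colon X\to\oF X$ and arrows $f\colon X\to A$ and
$e\colon A\to A$, put
\[
 \Phi(f)=\alpha\,(\oF f)\,c,\qquad \Psi(e)=\alpha\,(\oF e)\,\alpha^{-1}.
\]
The coalgebra morphisms from $c$ to $\alpha^{-1}$ are the fixed points of $\Phi$.
As in Freyd's argument~\cite{Freyd}, we use the identity
\begin{equation}\label{eq:freyd}
 \Phi(ef)=\Psi(e)\,\Phi(f).
\end{equation}

\section{Final coalgebra without order}\label{sec:main}

\subsection{Restriction and gluing suffice}

\begin{thm}[Main theorem]\label{thm:main}
Let $T$ be a pointed monad on $\Sets$. Let $F$ have an initial algebra
$\alpha\colon FA\to A$ and a lifting $\oF$. Assume the following.
\begin{enumerate}
\item[\textup{(R)}] Restriction: $\oF e_{A_j}=e_{F[A_j]}$ for all $j<\rho$.
\item[\textup{(G)}] Gluing: for each limit ordinal $i\le\rho$, the function
$TA_i\to\lim_{j<i}TA_j$ given by restrictions is bijective.
\end{enumerate}
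Then $\alpha^{-1}\colon A\to\oF A$ is a final $\oF$-coalgebra in $\KT$.
\end{thm}

We reduce the theorem to a lemma that is valid in every category.

\begin{proof}
Put $e_i=e_{A_i}$. We check the hypotheses of Lemma~\ref{lem:abstract} below.
Hypothesis (i) holds because the $A_i$ increase to $A$. Conjugation by the
bijection $\alpha$ turns $e_{F[A_j]}$ into $e_{j+1}$, so (R) gives (ii). For $i=0$,
hypothesis (iii) holds because $e_0=0$. For a limit $i$, the arrows
$f\colon X\to A$ with $e_if=f$ correspond to the functions $X\to TA_i$, and (iii) is
(G) applied at each element of $X$.
\end{proof}

\begin{lem}\label{lem:abstract}
Let $\oF$ be an endofunctor on any category, let $\alpha\colon\oF A\to A$ be an
isomorphism, and define $\Phi,\Psi$ as above. Suppose that
$(e_i\colon A\to A)_{i\le\rho}$ satisfies:
\begin{enumerate}[\upshape(i)]
\item $e_je_k=e_j$ for $j\le k$, and $e_\rho=\id$;
\item $\Psi(e_j)=e_{j+1}$ for $j<\rho$;
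\item if $i\le\rho$ is zero or a limit, and $(f_j\colon X\to A)_{j<i}$ satisfies
$e_jf_k=f_j$ for $j\le k<i$, then there is exactly one $f\colon X\to A$ with
$e_if=f$ and $e_jf=f_j$ for all $j<i$.
\end{enumerate}
Then $\alpha^{-1}$ is a final coalgebra.
\end{lem}

\begin{proof}
Fix a coalgebra on $X$. By (\ref{eq:freyd}), (ii) and (i), for $j<\rho$,
\begin{equation}\label{eq:step}
 \Phi(e_jf)=e_{j+1}\Phi(f),\qquad e_j\Phi(e_jf)=e_j\Phi(f).
\end{equation}
Call $f$ an \emph{$i$-solution} if $f=e_i\Phi(f)$. In that case $e_if=f$. Moreover
$e_jf$ is a $j$-solution for each $j<i$, since
$e_j\Phi(e_jf)=e_j\Phi(f)=e_je_i\Phi(f)=e_jf$. We prove by induction that there is
exactly one $i$-solution $h_i$. The case $i=\rho$ is the claim.

Let $i=j+1$. An $i$-solution $f$ has $e_jf=h_j$, so
$f=e_{j+1}\Phi(f)=\Phi(h_j)$. Conversely, $f=\Phi(h_j)$ satisfies $e_jf=h_j$, and
hence $e_{j+1}\Phi(f)=\Phi(h_j)=f$.

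Let $i$ be zero or a limit. By uniqueness, $e_jh_k=h_j$ for $j\le k<i$. Let $f$ be
the arrow that (iii) provides for this family. Every $i$-solution has the two
properties that characterize $f$, so it equals $f$. The arrow $g=e_i\Phi(f)$ has
them too: $e_ig=g$, and by (\ref{eq:step})
\[
 e_jg=e_j\Phi(f)=e_j\Phi(e_jf)=e_j\Phi(h_j)=h_j .
\]
Thus $g=f$, so $f$ is an $i$-solution.
\end{proof}

For finite $\rho$ even (R) is unnecessary.

\begin{lem}\label{lem:finite}
If $T$ is pointed and $\rho$ is finite, the coincidence holds for every lifting.
\end{lem}

\begin{proof}
If $e$ fixes the elements of $A_n$, then $\Psi(e)$ fixes those of $A_{n+1}$. Hence
$\Psi^\rho(0)=\id$. By (\ref{eq:freyd}),
$\Phi^\rho(f)=\Psi^\rho(0)\Phi^\rho(f)=\Phi^\rho(0f)=\Phi^\rho(0)$ for all $f$. A
function with a constant iterate has exactly one fixed point.
\end{proof}

\subsection{Recovering the order-enriched theorems}

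The order in (O) is not required to be pointwise, and we do not assume that it is.

\begin{prop}\label{prop:order}
Assume \textup{(O)}. If $\rho$ is countable, or if one of \textup{(O1)},
\textup{(O2)}, \textup{(O3)} holds, then $T$ is pointed and \textup{(R)} and
\textup{(G)} hold.
\end{prop}

\begin{proof}
Every $f\colon X\to\emptyset$ satisfies $f=\id_\emptyset f=\bot f=\bot$. So $T$ is
pointed, and left-strictness gives $\bot=0$ in every homset. Write $e_i=e_{A_i}$.
We show $e_i\sqsubseteq\id$ by induction, obtaining (R) and (G) along the way. The
case $i=0$ is clear.

Suppose $e_j\sqsubseteq\id$, and put $d=\Psi(e_j)$. Then $d\sqsubseteq\id$. By
(\ref{eq:basic}), $d$ fixes the elements of $A_{j+1}$ and $d=e_{j+1}d$. For
$a\notin A_{j+1}$ we get $da=e_{j+1}da\sqsubseteq e_{j+1}a=0$. So $d=e_{j+1}$. This
is (R) at $j$, and it shows $e_{j+1}\sqsubseteq\id$.

Let $i$ be a limit, and suppose that $i$ is countable or that (O3) holds. Then
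chains indexed by $i$ have joins, and composition preserves them. The $e_j$ with
$j<i$ form a chain, because $e_j=e_je_k\sqsubseteq e_k$ for $j\le k$. Evaluating at
elements of $A$ shows that its join is $e_i$, so $e_i\sqsubseteq\id$. A family with
$e_jf_k=f_j$ for $j\le k<i$ is also a chain. Its join $f$ satisfies $e_if=f$ and
$e_jf=f_j$. Any $f'$ with these properties equals
$e_if'=\bigsqcup_je_jf'=f$. This is (G) at $i$.

This settles the cases of countable $\rho$, of (O1) and of (O3). Under (O2), the
argument up to $\omega+1$ gives
$e_{\omega+1}=\Psi(e_\omega)=\bigsqcup_n\Psi(e_n)=e_\omega$, so $\rho\le\omega$.
\end{proof}

\begin{rem}
The result of \cite{AMM} behind (O3) concerns arbitrary categories, and
Lemma~\ref{lem:abstract} covers that generality too. Start from $e_0=\bot$, apply
$\Psi$ at successors and take joins at limits. This gives a chain of idempotents
below $\id$. It stops at a fixed point of $\Psi$, which is $\id$ when $\alpha$ is
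initial. Then (i) follows from $e_j=e_je_j\sqsubseteq e_je_k\sqsubseteq e_j$, and
(iii) follows from left-strictness for $i=0$ and as above for limits.
\end{rem}

\subsection{Related work: limit-colimit coincidence}

Condition (G) is a limit-colimit coincidence for a chain of subsets. In~\cite{HJS}
it is obtained from the order, by the theorem of Smyth and Plotkin~\cite{SP}.
Comparing the initial and final sequences is also the method of Barr~\cite{Barr},
and Karvonen~\cite{Karvonen} formulates such coincidences without enrichment.
Zamdzhiev~\cite{Zam} transfers the initial algebra-final coalgebra coincidence from
one category to another. For finite $i$, the $i$-solutions above correspond to the
usual finite approximations of the trace map, as used by Kissig and
Kurz~\cite{KK}.

Lemma~\ref{lem:abstract} is an elementary variation on these ideas. Its use is that
(R) and (G) can be verified where no order exists. As we show next, (R) can even be
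automatic.

\section{Weighted branching and arbitrary distributive laws}\label{sec:weighted}

\subsection{Additive monads}

For a cardinal $\kappa$, call $T$ \emph{$\kappa$-additive} if it is pointed and the
function
\[
 T\Bigl(\coprod_{j\in I}X_j\Bigr)\longrightarrow\prod_{j\in I}TX_j
\]
given by restrictions is bijective whenever $|I|\le\kappa$. Call $T$ \emph{finitely
additive} if this holds for all finite $I$.

Such coproducts are then biproducts in $\KT$. As usual (see e.g.~\cite{MA}),
parallel arrows $(f_j)_{j\in I}$ acquire a sum $\sum_jf_j$, namely their tuple
followed by the codiagonal. Sums can be permuted and regrouped, zero terms can be
dropped, and composition distributes over sums on both sides. A partition $(W_j)$
of a set gives $\id=\sum_je_{W_j}$. If $\kappa$ is infinite, then
\begin{equation}\label{eq:positive}
 \textstyle\sum_jf_j=0\quad\text{implies}\quad f_j=0\text{ for all }j.
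\end{equation}
This is the Eilenberg swindle: if $f+g=0$, then
$0=\sum_{n\in\N}(f+g)=f+\sum_{n\in\N}(g+f)=f$.

\begin{thm}\label{thm:additive}
Let $F$ have an initial algebra with carrier $A$. The coincidence holds for every
lifting of $F$ in each of the following cases.
\begin{enumerate}[\upshape(1)]
\item $T$ is $\aleph_0$-additive and $F$ preserves $\omega$-colimits.
\item $T$ is $|A|$-additive.
\end{enumerate}
\end{thm}

For $U\subseteq A$ and a set $I$ we use the notation
\[
 Y=U+(A\setminus U)\times I,\qquad
 Y_j=Y\setminus\bigl((A\setminus U)\times\{j\}\bigr)\quad(j\in I).
\]
So $Y$ contains $I$ copies of the complement of $U$, and $Y_j$ omits the $j$-th
copy. The proof rests on two lemmas, which follow it.

\begin{proof}
If $A$ is finite, use Lemma~\ref{lem:finite}. Otherwise take $I=\N$ in case (1) and
$I=A$ in case (2). In both cases $T$ is $|I|$-additive. Also $|\rho|\le|I|$, since
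the sets $L_j=A_{j+1}\setminus A_j$ with $j<\rho$ are nonempty and disjoint.
Additivity identifies $TA_i$ with $\prod_{j<i}TL_j$ for $i\le\rho$, and the
restrictions with projections. This gives (G).

Lemma~\ref{lem:copies} gives (R), once we know that $FY=\bigcup_jF[Y_j]$ for every
$U\subseteq A$. In case (1), $Y$ is the union of the chain of sets
$U+(A\setminus U)\times\{0,\dots,n-1\}\subseteq Y_n$, and $F$ preserves this union.
In case (2), use Lemma~\ref{lem:count}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{lem}\label{lem:copies}
Let $I$ be infinite and $T$ be $|I|$-additive. If $FY=\bigcup_{j\in I}F[Y_j]$, then
$\oF e_U=e_{F[U]}$ for every lifting $\oF$.
\end{lem}

\begin{proof}
Define $\Delta\colon A\to Y$ and $p_j,q\colon Y\to A$ as the identity on $U$, and
elsewhere by
\[
 \Delta(x)=\sum_{k\in I}(x,k),\qquad
 p_j(x,k)=\begin{cases}x&\text{if }k=j,\\0&\text{otherwise,}\end{cases}\qquad
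 q(x,k)=0 .
\]
Then $p_j\Delta=\id$ and $q\Delta=e_U$. The arrows $p_j$ and $q$ agree on $Y_j$, so
$\oF p_j$ and $\oF q$ agree on $F[Y_j]$. Put $e=e_{F[U]}$. Since $q$ factors through
$i_U$, we have $e\,\oF q=\oF q$.

Let $z\in FA\setminus F[U]$ and $t=(\oF\Delta)z$. Partition $FY$ into possibly empty
sets $W_j\subseteq F[Y_j]$, and put $t_j=e_{W_j}t$, so that $t=\sum_jt_j$. For each
$j$,
\[
 \sum_ke\,(\oF p_j)\,t_k=e\,(\oF p_j)\,t=ez=0 .
\]
By (\ref{eq:positive}) the term with $k=j$ vanishes. Therefore
\[
 (\oF q)\,t_j=e\,(\oF q)\,t_j=e\,(\oF p_j)\,t_j=0 .
\]
Summing over $j$ gives $(\oF e_U)z=(\oF q)t=0$. The claim follows from
(\ref{eq:basic}).
\end{proof}

\begin{lem}\label{lem:count}
If $A$ is infinite, $FA\cong A$ and $|I|=|A|$, then $FY=\bigcup_{j\in I}F[Y_j]$.
\end{lem}

\begin{proof}
This argument takes place in $\Sets$. Suppose $w\in FY$ lies in no $F[Y_j]$. For
$K\subseteq I$, let $m_K\colon Y\to Y\times\{0,1\}$ send $y$ to $(y,1)$ if
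$y\in(A\setminus U)\times K$, and to $(y,0)$ otherwise. We claim that the elements
$(Fm_K)w$ are pairwise distinct.

Let $j\in K\setminus K'$ and choose $j'\neq j$ in $I$. Define
$g\colon Y\times\{0,1\}\to Y$ by $g((x,j),1)=(x,j')$, and by $g(y,b)=y$ on all other
arguments. Then $gm_{K'}=\id$, while $gm_K$ has its image in $Y_j$. So
$(Fm_K)w=(Fm_{K'})w$ would imply $w=F(gm_K)w\in F[Y_j]$. This proves the claim.

Hence $|F(Y\times\{0,1\})|\ge2^{|A|}$. But $Y\times\{0,1\}\cong A$ and
$FA\cong A$, a contradiction.
\end{proof}

\subsection{Complete semirings}

A \emph{complete semiring} is a semiring $S$ with sums of arbitrary families. These
extend the finite sums and are invariant under reindexing and regrouping, and
multiplication distributes over them on both sides~\cite{Kuich}. Such an $S$ defines
a monad $X\mapsto S^X$, in which Kleisli composition is matrix multiplication. This
monad is $\kappa$-additive for every $\kappa$.

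\begin{cor}\label{cor:semiring}
Let $S$ be a complete semiring and $F$ a set functor with an initial algebra. For
every distributive law of $F$ over $S^{(-)}$, the initial algebra yields a final
coalgebra in the Kleisli category. \qed
\end{cor}

For the Boolean semiring the monad is the powerset monad. In this case Goncharov,
Hofmann, Nora, Schr\"oder and Wild~\cite{GHNSW} have shown that an accessible
functor, and more generally an ``elementwise bounded'' one, has at most one lifting,
and that this lifting is monotone. Together with (O3), this gives the Boolean case
of the corollary for such functors. Their notion is based on the same device as
Lemma~\ref{lem:copies}, namely making more copies of an element than the functor
can use. Our lemma concludes less than monotonicity, but it applies to all weights.

\begin{exa}\label{ex:ambiguity}
Let $S=\{0,1,\infty\}$ with $\infty\cdot\infty=\infty$. A sum is $\infty$ if it has
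a term $\infty$ or infinitely many nonzero terms, and is the maximum of its terms
and $0$ otherwise. This is a standard example of a complete semiring that is not
continuous. Let $F=1+\Sigma\times(-)$ with $\Sigma$ finite and nonempty, with its
usual lifting. Corollary~\ref{cor:semiring} makes $\Sigma^*$ a final coalgebra, and
coinduction yields the map $\mathsf{tr}$ of Section~\ref{sec:motivation}.

No order satisfies (O) here. Otherwise the proof of Proposition~\ref{prop:order}
would give $\id=\bigsqcup_ne_{A_n}$. Let $u\in S^{\Sigma^*}$ be constantly $1$, and
let $\nabla\colon\Sigma^*\to1$ be the pure arrow. Then $\nabla e_{A_n}u=1$ for all
$n\ge1$, but $\nabla u=\infty$, contradicting continuity of composition. Thus
Theorem~\ref{thm:main} is strictly more general than the three theorems of
Section~\ref{sec:known} taken together.
\end{exa}

\begin{rem}\label{rem:bad}
For a nontrivial pointed monad $T$ of bounded rank, some condition on the lifting is
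unavoidable. Take $F=T$, which then has an initial algebra, and let $\oF f$ be the
pure arrow $\mu\circ Tf$. Let $c\colon1\to F1$ be pure with value $\eta(*)$. A
morphism from $c$ to $\alpha^{-1}$ is an $h\in TA$ with $h=\eta(\alpha(h))$. Put
$a=\alpha(h)$ and choose $i$ with $a\in A_{i+1}\setminus A_i$. Then
$\eta(a)=\alpha^{-1}(a)\in T[A_i]$, so $a=e_{A_i}a=0$ in $TA$. This is impossible.
\end{rem}

\section{Exact conditions on the monad}\label{sec:words}

We now ask which monads support trace semantics for all the transition types
considered in~\cite{HJS}. These are the \emph{shapely} functors, built from the
identity and constants by binary products and arbitrary coproducts. They preserve
$\omega$-colimits. Over a commutative monad they have a canonical lifting, in which
products are lifted by the double strength \cite[Lemma~2.4]{HJS}.

\subsection{Delay functors as a test}

The \emph{delay functor} $D_B=B+(-)$ lifts to the Kleisli category of every monad,
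by $f\mapsto\id_B+f$. Its initial algebra is $B\times\N$, with structure
$[\iota,\sigma]$ where $\iota(b)=(b,0)$ and $\sigma(b,k)=(b,k+1)$. The coincidence
for this lifting says that every $d\colon V\to B+V$ admits exactly one
$H\colon V\to B\times\N$ with
\begin{equation}\label{eq:delay}
 H=[\iota,\sigma H]\,d .
\end{equation}

\begin{defi}
An arrow $f\colon X\to Y$ \emph{respects} a pair of subsets $(U,V)$ if it maps $U$
into $V$ and $X\setminus U$ into $Y\setminus V$. A lifting $\oF$ is \emph{diagonal}
if $\oF f$ respects $(F[U],F[V])$ whenever $f$ respects $(U,V)$.
\end{defi}

The liftings of the delay functors are diagonal. So are the canonical liftings of
shapely functors, by induction on their construction. The identity, constants and
coproducts are immediate, and $\oF f$ always maps $F[U]$ into $F[V]$. For
$F=F_1\times F_2$, a pair outside $F[U]$ has a component outside its $F_k[U]$, say
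the first. Naturality of the double strength shows that $\oF f$ maps the pair into
$(F_1Y\setminus F_1[V])\times F_2Y$.

\begin{thm}\label{thm:words}
For any monad $T$ on $\Sets$, the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item The coincidence holds for the above lifting of $D_B$, for every set $B$.
\item $T$ is pointed, and the coincidence holds for every diagonal lifting of every
functor that preserves $\omega$-colimits.
\end{enumerate}
If $T$ is commutative, they are also equivalent to:
\begin{enumerate}
\item[\textup{(3)}] The coincidence holds for the canonical lifting of every shapely
functor.
\end{enumerate}
If $T$ is finitely additive, they are also equivalent to each of:
\begin{enumerate}
\item[\textup{(4)}] $T$ is $\aleph_0$-additive.
\item[\textup{(5)}] The coincidence holds for every lifting of every functor that
preserves $\omega$-colimits.
\end{enumerate}
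\end{thm}

\begin{proof}
Each of (2), (3) and (5) has (1) as a special case. We have just seen that (2)
implies (3), and (4) implies (5) by Theorem~\ref{thm:additive}. Two implications
remain.

\smallskip\noindent\emph{(1) implies (2).} Taking $B=\emptyset$ shows that $T$ is
pointed. Let $F$ preserve $\omega$-colimits, let $\oF$ be diagonal, and let
$c\colon X\to\oF X$ be a coalgebra. Put $X_n=F^nX$ and
$c_n=\oF^nc\colon X_n\to X_{n+1}$. Let
\[
 u_n\colon F^n\emptyset\to X_n,\qquad v_n\colon F^n\emptyset\to F^{n+1}\emptyset
\]
be $F^n$ applied to the empty functions into $X$ and $F\emptyset$. Define
$a_n\colon F^n\emptyset\to A$ by letting $a_0$ be the empty function and
$a_{n+1}=\alpha\,Fa_n$. All these are pure injections, and
\begin{equation}\label{eq:uv}
 c_nu_n=u_{n+1}v_n,\qquad a_{n+1}v_n=a_n .
\end{equation}
The image of $a_n$ is $A_n$. Let $U_n$ be the image of $u_n$, so that
$U_{n+1}=F[U_n]$, and put $V_n=X_n\setminus U_n$.

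Call a family $(k_n\colon X_n\to A)_{n\in\N}$ a \emph{tower} if for all $n$
\[
 \text{(a) } k_n=k_{n+1}c_n,\qquad
 \text{(b) } k_nu_n=a_n,\qquad
 \text{(c) $k_n$ maps $V_n$ into $A\setminus A_n$.}
\]
If $k_n$ satisfies (b) and (c), then it respects $(U_n,A_n)$. By diagonality,
$\alpha\,\oF k_n$ then satisfies (b) and (c) at level $n+1$. At level $0$ these two
conditions are vacuous.

We claim that there is exactly one tower. The arrow $c$ respects
$(\emptyset,\emptyset)$. Applying diagonality $n$ times, we see that $c_n$ maps
$V_n$ into the complement of the image of $u_{n+1}v_n$. This complement consists of
$V_{n+1}$ and a part of $U_{n+1}$. By (\ref{eq:uv}), the bijection
$a_{n+1}u_{n+1}^{-1}$ identifies that part with $L_n=A_{n+1}\setminus A_n$. So $c_n$
restricts to an arrow
\[
 d_n\colon V_n\to L_n+V_{n+1}.
\]
Condition (b) prescribes $k_n$ on $U_n$, and by (\ref{eq:uv}) it implies (a) there.
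Since $\rho\le\omega$, we have $A\setminus A_n=\coprod_{m\ge n}L_m$. Hence a tower
amounts to a family $g_n\colon V_n\to\coprod_{m\ge n}L_m$ with
$g_n=(\id+g_{n+1})d_n$. Lemma~\ref{lem:graded} below shows that there is exactly one
such family, which proves the claim.

Let $(k_n)$ be the tower. Put $k'_0=\alpha(\oF k_0)c$ and
$k'_{n+1}=\alpha\,\oF k_n$. This family satisfies (b) and (c), as noted above. It
satisfies (a) at level $0$ by definition, and at level $n+1$ by applying
$\alpha\,\oF(-)$ to $k_n=k_{n+1}c_n$. So $k'=k$, and $k_0$ is a coalgebra morphism
from $c$ to $\alpha^{-1}$.

Conversely, given such a morphism $h$, put $h_0=h$ and $h_{n+1}=\alpha\,\oF h_n$.
Then $h_0=h_1c$, and induction shows that $(h_n)$ is a tower. Hence $h=k_0$.

\smallskip\noindent\emph{(1) implies (4).} Let $(s_n)_{n\in\N}$ be elements of
$TB$. By finite additivity there is an arrow $d\colon\N\to B+\N$ such that $d(n)$
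has components $s_n$ and $n+1$. Let $\pi_n\colon B\times\N\to B$ be restriction to
the $n$-th copy of $B$. Let $\delta$ send $(b,0)$ to $0$ and $(b,k+1)$ to $(b,k)$.
Then $B\times\N$ is a biproduct with injections $\iota,\sigma$ and projections
$\pi_0,\delta$. So (\ref{eq:delay}) says
\[
 \pi_0H(n)=s_n,\qquad \delta H(n)=H(n+1).
\]
Since $\pi_0\delta^n=\pi_n$, the solutions correspond, via $t=H(0)$, to the elements
$t\in T(B\times\N)$ with $\pi_nt=s_n$ for all $n$. Thus
$T(B\times\N)\to(TB)^{\N}$ is bijective.

For an arbitrary family $(X_n)$, take $B=\bigcup_nX_n$. Inclusions and restrictions
exhibit $T(\coprod_nX_n)\to\prod_nTX_n$ as a retract of this bijection, so it is
bijective too.
\end{proof}

\begin{lem}\label{lem:graded}
Assume condition \textup{(1)} of Theorem~\ref{thm:words}. Let
$d_n\colon V_n\to L_n+V_{n+1}$ be arrows, and write
$L_{\ge n}=\coprod_{m\ge n}L_m$. There is exactly one family
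$g_n\colon V_n\to L_{\ge n}$ with $g_n=(\id+g_{n+1})d_n$ for all $n$.
\end{lem}

\begin{proof}
Put $B=L_{\ge0}$ and $V=\coprod_nV_n$. The $d_n$ combine into an arrow
$d\colon V\to B+V$. Let $\tau_n\colon L_{\ge n}\to B\times\N$ be the injection that
sends $a\in L_m$ to $(a,m-n)$. Let $\tau_n^*$ be its retraction that vanishes
outside the image.

The map $\tau_n$ equals $\iota$ on $L_n$ and $\sigma\tau_{n+1}$ on $L_{\ge n+1}$.
So for any family $(g_n)$ as in the statement, the arrow $H=[\tau_ng_n]_n$ solves
(\ref{eq:delay}). Since $H$ is unique and $g_n=\tau_n^*\tau_ng_n$, the family is
unique.

For existence, let $H=[H_n]_n$ solve (\ref{eq:delay}) and put $g_n=\tau_n^*H_n$. On
$L_n$ the arrow $\tau_n^*\iota$ is the inclusion. The arrow $\tau_n^*\sigma$ is
$\tau_{n+1}^*$ followed by the inclusion $L_{\ge n+1}\subseteq L_{\ge n}$. Therefore
$g_n=\tau_n^*[\iota,\sigma H_{n+1}]d_n=(\id+g_{n+1})d_n$.
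\end{proof}

\subsection{Gluing is not always necessary}

For finitely additive monads, condition (4) amounts to gluing along all
$\omega$-chains of subsets. In general, Theorem~\ref{thm:words} also covers monads
without gluing.

\begin{exa}
Let $TX$ consist of $0$ and the well-founded trees with leaves in $X$ whose inner
nodes are $\N$-branching. Substitution returns $0$ as soon as some leaf receives
$0$. A tree whose leaves exhaust $\N$ restricts to $0$ on every finite set, so (G)
fails for $D_1$.

Yet condition (1) holds. Given $d\colon V\to B+V$, define the \emph{good} states
inductively: $v$ is good if $d(v)\ne0$ and all states occurring in $d(v)$ are good.
Equation (\ref{eq:delay}) determines $H$ on good states by recursion, and putting
$H=0$ elsewhere gives a solution.

Conversely, let $H$ be any solution and $H(v)\ne0$. Then $d(v)\neq0$, and each state
$v'$ in $d(v)$ has $H(v')\ne0$. Either the tree $H(v')$ has smaller rank than
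$H(v)$, or it has the same rank and the least number occurring in its leaves is
smaller. By induction $v$ is good. So the solution is unique.
\end{exa}

\section{Order alone does not suffice}\label{sec:counter}

By Proposition~\ref{prop:order}, assumption (O) implies the coincidence when $\rho$
is countable. The functor $1+(-)^{\N}$ has $\rho=\omega_1$, and we show that the
implication fails for it. So the bound on $\rho$ is optimal.

\begin{thm}\label{thm:counter}
There are a commutative monad $T$ on $\Sets$ and a lifting $\oF$ of
$F=1+(-)^{\N}$ that satisfy \textup{(O)}, and a one-state $\oF$-coalgebra with no
morphism to $\alpha^{-1}\colon A\to\oF A$.
\end{thm}

The initial algebra $A$ consists of well-founded trees. A tree $w$ is either the
leaf $\checkmark$ or has the form $\langle w_0,w_1,\dots\rangle$. For
$w=\checkmark$ we put $w_n=\checkmark$.

A computation of type $T$ will read an input tree, subject to a constraint on how
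much of it can be inspected. The constraint survives countable joins and parallel
composition, but it forbids copying the whole input. We express it by a game of
Banach--Mazur type~\cite{Oxtoby}.

\subsection{Tame partial functions}

The family of \emph{boxes} is the least family of subsets of $A$ such that:
\begin{itemize}
\item $A$ is a box;
\item if each $B_n$ is a box or a singleton, and all but finitely many are boxes,
then
$\langle B_0,B_1,\dots\rangle=\{\langle w_0,w_1,\dots\rangle\mid w_n\in B_n\}$ is a
box.
\end{itemize}
Boxes of the second kind are \emph{proper}, and the $B_n$ are their \emph{factors}.
By induction, every box has at least two elements.

Let $t\colon A\rightharpoonup X$ be a partial function. We say that $t$ is
\emph{constant} on a set if it is defined throughout the set and takes a single
value there. In the game for $t$, Opponent and Player alternately choose proper
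boxes $B^0\supseteq B^1\supseteq\cdots$, with Opponent moving first. Player wins if
$t$ is constant on some $B^k$, or if $t$ is undefined at every point of
$\bigcap_kB^k$. Call $t$ \emph{tame} if Player has a winning strategy. The empty
function is tame, and so is any function that is constant on
$\langle A,A,\dots\rangle$.

\begin{lem}\label{lem:tame}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item If $t$ is tame and defined throughout a box $B$, then $t$ is constant on some
box contained in $B$.
\item If $t\colon A\rightharpoonup Y$ and all $g_y\colon A\rightharpoonup Z$
\textup{(}$y\in Y$\textup{)} are tame, so is $w\mapsto g_{t(w)}(w)$.
\item The union of an increasing sequence of tame functions $t_m$ is tame.
\item If all $t_n$ are tame, so is $w\mapsto(t_n(w_n))_{n\in\N}$, which is defined
when all its components are.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let Player follow a winning strategy. Opponent opens with a proper box inside
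$B$. In his later moves he replaces the factors numbered $0,1,2,\dots$, one at a
time, by singleton subsets. Each factor is eventually a fixed singleton, so the
intersection of the play is a point of $B$, and $t$ is defined there. Player must
therefore win because $t$ is constant on some box of the play.

(2) Player follows her strategy for $t$ until Opponent plays a box on which $t$ is
constant, say with value $y$. She treats that box as the opening move of the game
for $g_y$ and follows her strategy there. This wins, since the composite agrees with
$g_y$ on that box. If the switch never happens, then $t$ is constant on no box of
the play. So $t$, and hence the composite, is undefined on the intersection.

(3) Partition Player's turns into infinite sets $K_0,K_1,\dots$. At the turns in
$K_m$ she applies her strategy for $t_m$ to the auxiliary play formed by the
positions just before and just after those turns. Each auxiliary play has the same
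intersection as the real one. If some $t_m$ is constant on a box of the play, so is
the union. Otherwise every $t_m$ is undefined on the intersection, and so is the
union.

(4) Let Opponent open with $\langle B_0,B_1,\dots\rangle$. If some $t_n$ is
undefined at a point of $B_n$, Player replaces $B_n$ by that singleton. The function
is then undefined on the whole box. Otherwise, by (1), she shrinks each factor $B_n$
that is a box to a box on which $t_n$ is constant. The function is then constant on
the result.
\end{proof}

\subsection{The monad, the lifting and the system}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $TX$ be the set of tame partial functions $A\rightharpoonup X$. The unit is
given by constant functions, and Kleisli composition by
\[
 (gf)(x)(w)=g\bigl(f(x)(w)\bigr)(w).
\]
By Lemma~\ref{lem:tame}(2), this is a submonad of the monad $X\mapsto(1+X)^A$. It is
commutative, since both double strengths send $(t,t')$ to $w\mapsto(t(w),t'(w))$.

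Order arrows pointwise by extension of partial functions. The everywhere undefined
arrow is least, and $\bot f=\bot$. Joins of $\omega$-chains exist by
Lemma~\ref{lem:tame}(3). Composition preserves them in each argument, because a
chain is eventually constant at each pair $(x,w)$.

For $f\colon X\to Y$ in $\KT$, define
\[
 (\oF f)(\checkmark)(w)=\checkmark,\qquad
 (\oF f)\bigl((x_n)_n\bigr)(w)=\bigl(f(x_n)(w_n)\bigr)_n .
\]
These functions of $w$ are tame by Lemma~\ref{lem:tame}(4). Both $\oF(gf)$ and
$(\oF g)(\oF f)$ send $(x_n)_n$ to
\[
 w\longmapsto\Bigl(g\bigl(f(x_n)(w_n)\bigr)(w_n)\Bigr)_n ,
\]
and $\oF$ agrees with $F$ on pure arrows. So $\oF$ is a lifting. It is clearly
monotone, and hence (O) holds.

Let $c\colon1\to\oF1$ be the function with $c(\checkmark)=\checkmark$ and
$c(w)=(*,*,\dots)$ for $w\ne\checkmark$. It is constant on
$\langle A,A,\dots\rangle$, hence tame. A morphism from $c$ to $\alpha^{-1}$ is a
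tame $h\colon A\rightharpoonup A$ with $h=\alpha(\oF h)c$, that is,
\[
 h(\checkmark)=\checkmark,\qquad
 h\bigl(\langle w_0,w_1,\dots\rangle\bigr)=\langle h(w_0),h(w_1),\dots\rangle .
\]
By well-founded induction, $h$ is the identity function on $A$. This function is
total and is constant on no box. By Lemma~\ref{lem:tame}(1) it is not tame, a
contradiction.
\end{proof}

The lifting just constructed is diagonal. The monad satisfies condition (1) of
Theorem~\ref{thm:words}, by (O1) applied to the delay functors. So preservation of
$\omega$-colimits cannot be dropped from that theorem either.

\section{Conclusions and future work}

In the known theorems on Kleisli trace semantics, the order serves two purposes. It
makes the lifting respect restrictions, and it lets restrictions be glued. These two
properties suffice on their own, and over a complete semiring both are automatic.
For shapely functors over a commutative monad, the delay functors give an exact
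test. An $\omega$-cpo structure, on the other hand, does not by itself carry the
coincidence beyond countable stages.

Our necessary and sufficient conditions concern a monad together with a whole class
of liftings. We have not characterized the individual liftings for which the
coincidence holds, and by Remark~\ref{rem:bad} not all liftings qualify. The
subdistribution monad, which is not additive, is a natural first case to study.
Apart from Lemma~\ref{lem:abstract}, our proofs also use complements of subsets.
Extending Sections~\ref{sec:weighted} and~\ref{sec:words} to other base categories,
such as the nominal sets of~\cite{FMU}, remains to be done.

\end{document}
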